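\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eff}{\mathrm{eff}}

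\begin{document}

\title[Gerbes and real algebraic models]{Gerbes and the Nash--Tognoli Problem for Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the theorems of Nash and Tognoli extend from manifolds to orbifolds. Every closed orbifold is a union of components of the real locus of a smooth projective Deligne--Mumford stack. In each odd dimension $n\geq 3$ there is a closed orbifold that is not the whole real locus of any smooth separated one. For a large class of orbifolds, containing all finite quotients of closed manifolds, the unwanted real points can nevertheless be removed at the cost of a gerbe whose band is an elementary abelian $2$-group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed smooth manifold can always be described by polynomial equations. Nash \cite{Nash} proved that it is a union of connected components of a real algebraic variety. Twenty years later Tognoli \cite{Tognoli} used cobordism theory to get rid of the other components.

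When the variety is replaced by a smooth Deligne--Mumford stack over $\R$, the real points form an orbifold. This is how the moduli spaces of real curves and of real abelian varieties acquire their orbifold structures. De Gaay Fortman \cite{dGF}, and Ambrosi and de Gaay Fortman \cite{AdGF1,AdGF2}, have developed the topology of these real loci. To our knowledge the converse question, whether every closed orbifold arises in this way, has not been answered.

The closest earlier work is that of Dovermann and Masuda \cite{DM} on algebraic models for group actions. If $|G|$ is odd, a real algebraic $G$-variety $Y$ gives a stack $[Y/G]$ whose real locus is $[Y(\R)/G]$. In general, however, the real locus also contains the real points of all the twisted forms of $Y$. Some of these lie over the same point of the coarse moduli space as a point of $Y(\R)$, and then no function can tell the two apart. We call such points \emph{companions}.

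In this paper we show that Nash's theorem holds for all closed orbifolds, effective or not (Theorem \ref{nash}), and that Tognoli's theorem fails (Theorem \ref{counter}). The counterexample is the quotient of $\RP^n$ by a reflection, for odd $n\geq3$. Its cone point would need a companion, whatever stack one uses, and it has none.

We then show that gerbes can do the work that cobordism does for manifolds. A gerbe over a real stack need not have a real point above a given real point of its base. By Weil restriction we build gerbes that have exactly one real point above each point we want to keep, and none above the others. Consequently, if a closed orbifold is a finite quotient of a manifold, some gerbe over it is a full real locus (Theorem \ref{main}). When the isotropy groups have odd order, every $\Z/2$-gerbe over it is a full real locus (Theorem \ref{ztwo}).

The existence of Nash models follows quickly from theorems of Pardon \cite{Pardon} and of Dovermann and Masuda. The new points are the obstruction and the use of gerbes. We do not classify the orbifolds that are real loci, and the cases we leave open are stated in Remark \ref{open}.

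\section{A review of orbifolds and algebraic models}

\subsection{Orbifolds and gerbes}

An \emph{orbifold} $\OO$ is a proper \'etale Lie groupoid of constant dimension, taken up to Morita equivalence. Locally it has the form $[U/\Gamma]$, where the finite group $\Gamma$ need not act effectively. It is \emph{closed} if its orbit space $|\OO|$ is compact; mirrors are allowed. Dividing each local group by the kernel of its action gives the effective orbifold $\OO_\eff$.

\begin{definition}
A \emph{gerbe} over an orbifold $E$ is a morphism $\OO\to E$ whose pull-back to a small open set $U$ of an atlas is the projection $U\times BN\to U$, for a finite group $N$. We call $N$ the \emph{band}.
\end{definition}

For $N=\Z/2$ this amounts to a central extension of a groupoid representing $E$, as in \cite{LU}. The map $\OO\to\OO_\eff$ is a gerbe. A morphism of gerbes over $E$ that is an isomorphism on bands is an equivalence.

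\subsection{Equivariant models}

We will use two known results.

\begin{theorem}[Pardon \cite{Pardon}]\label{pardon}
Every closed orbifold is of the form $[P/K]$, where $K$ is a compact Lie group acting with finite stabilizers on a closed manifold $P$.
\end{theorem}

\begin{theorem}[Dovermann--Masuda \cite{DM}]\label{dm}
Let $K$ be a compact Lie group. A closed $K$-manifold that is equivariantly cobordant to a nonsingular real algebraic $K$-set is equivariantly diffeomorphic to a nonsingular invariant algebraic subset of an orthogonal representation of $K$. In particular this holds for $P\sqcup P$, for any closed $K$-manifold $P$.
\end{theorem}

We also record an elementary way of separating sets.

\begin{lemma}\label{separate}
Let $A,B\subset\R^d$ be disjoint, with $A$ compact and $B$ closed. There is a polynomial $q$ with $|q|<1/2$ on $A$ and $q(x)>2+|x|^2$ on $B$. In particular $f=1-q$ is positive on $A$ and negative on $B$.
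\end{lemma}

\begin{proof}
Choose $\rho$ with $A\subset\{|x|<\rho\}$. By Weierstrass's theorem there is a polynomial $p$ with $|p|<1/4$ on $A$ and $p>2+4\rho^2$ on $B\cap\{|x|\leq2\rho\}$. Take $q=p+(|x|/\rho)^{2k}$ with $k$ large.
\end{proof}

\section{Real stacks and their groupoids}

\subsection{The real locus}\label{locus}

By a \emph{real stack} we mean a smooth separated Deligne--Mumford stack $\XX$ of finite type over $\R$. It is \emph{projective} if it is proper and its coarse moduli space $M$ is projective.

Choose an \'etale atlas to which every real point of $\XX$ lifts. The real points of the resulting groupoid form an orbifold $\XX(\R)$, the \emph{real locus} \cite{dGF}. It is the fixed groupoid of complex conjugation on $\XX(\C)$ \cite{AdGF1}, and so has the following local form.

Near a point $m\in M(\R)$ we have $\XX(\C)=[U/\Gamma]$, with $U$ a ball in $\C^n$ centered at a point over $m$. The group $\Gamma$ has index two in a finite group $\widehat\Gamma$ that acts on $U$ and fixes the center. The elements outside $\Gamma$ act antiholomorphically. Then
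\begin{equation}\label{local}
\XX(\R)=\Big[\Big(\bigsqcup_\tau U^\tau\Big)\Big/\Gamma\Big],
\end{equation}
where $\tau$ runs through the involutions in $\widehat\Gamma\setminus\Gamma$.

Two things can be read from this. First, the map $|\XX(\R)|\to M(\R)$ is proper. Second, the real points over $m$ correspond to the $\Gamma$-conjugacy classes of such involutions. The point $x$ given by $\sigma$ has isotropy group $\Aut(x)=\Gamma^\sigma$, while $\Aut(x_\C)=\Gamma$.

\begin{definition}
Two non-isomorphic real points are \emph{companions} if they have the same image in $M(\R)$. A real point $x$ is \emph{split} if $\Aut(x)=\Aut(x_\C)$. A \emph{model} of an orbifold $\OO$ is a real stack $\XX$ with $\XX(\R)\cong\OO$.
\end{definition}

At a split point $\widehat\Gamma=\Gamma\times\langle\sigma\rangle$. Its companions are therefore given by $c\sigma$, for the involutions $c\in\Gamma$. In particular a split point with isotropy of odd order has no companions.

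\begin{example}
Let $\XX$ be the projective line with one real point of isotropy $\mu_2$. That point carries two companions, with neighborhoods $[\R/\pm1]$ and $[i\R/\pm1]$. The real locus is a circle cut open at the point. So $\XX$ is a model of the interval with two mirror ends.
\end{example}

\begin{example}\label{weilexample}
Even isotropy does not always produce companions. Let $\Gamma=(\Z/2)^2$ act on $\C^2$ by changes of sign, and let $\sigma(z,w)=(\bar w,\bar z)$. The involutions in $\Gamma\sigma$ form a single class. The real locus is $[\C/\pm1]$.
\end{example}

\subsection{Compactification}

It will be enough to construct open stacks, for the following reason.

\begin{lemma}\label{compactify}
Let $\XX^0$ be a real stack with quasi-projective coarse space. Then $\XX^0$ is open and dense in a projective real stack $\XX$. If $\XX^0(\R)$ is closed as an orbifold, then $\XX(\R)=\XX^0(\R)$.
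\end{lemma}

\begin{proof}
By Kresch \cite[Theorems 4.4 and 5.3]{Kresch}, such a stack is a quotient stack and has a locally closed embedding in a projective real stack. Take its closure and resolve the singularities. A resolution that commutes with \'etale maps \cite{BM} applies to stacks and does not change $\XX^0$.

A nowhere dense subvariety of a smooth real variety contains no nonempty open set of real points. Hence $|\XX^0(\R)|$ is dense in the Hausdorff space $|\XX(\R)|$. If it is compact, the two coincide.
\end{proof}

\section{Nash models of orbifolds}

\subsection{Split models}

\begin{proposition}\label{splitmodel}
Let $\OO$ be a closed orbifold and $\OO'\to\OO$ a principal bundle with finite group $G$. There are a real stack $\YY$ with affine coarse space $M$, a $G$-torsor $\YY'\to\YY$, and an identification of $\OO$ with a union of components of $\YY(\R)$, such that:
\begin{enumerate}
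\item every point of $\OO$ is split, and $|\OO|\to M(\R)$ is injective;
\item the part of $\YY'(\R)$ over $\OO$ is $\OO'$;
\item every connected component of $\YY$ meets $\OO$;
\item every smooth function on $\OO$ is a $C^1$-limit of regular functions on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\OO=[P_0/K_0]$ by Theorem \ref{pardon}. Let $P\to P_0$ be the pull-back of $\OO'$, and put $K=K_0\times G$. Then $\OO=[P/K]$ and $\OO'=[P/K_0]$.

Regard $K$ as the group of real points of a reductive algebraic group $\mathbf K=\mathbf K_0\times G$, with $\mathbf K(\C)$ the complexification of $K$. By Theorem \ref{dm} there is a $\mathbf K$-invariant affine variety $Y$ in an orthogonal representation $V$, smooth at its real points, with $Y(\R)=P\sqcup P$.

For $v\in V$ and $\xi\in\operatorname{Lie}K$ we have $\langle\xi v,v\rangle=0$. So real vectors are zeros of the moment map of $V\otimes\C$. By Kempf--Ness \cite{KN}, the $\mathbf K(\C)$-orbit of $v$ is closed, and its stabilizer is the complexification of $K_v$. For $v\in Y(\R)$ the group $K_v$ is finite. Thus $v$ is a stable point, and its complex stabilizer is $K_v$.

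The group $\mathbf K$ acts properly on the open set of smooth stable points of $Y$. The quotient is open in the spectrum of the ring of invariants \cite{GIT}. Let $g_1,\dots,g_r$ generate the ideal of its complement. Let $Y^0\subset Y$ be defined by $\sum g_i^2\neq0$; it contains $Y(\R)$. Put
\[
\YY=[Y^0/\mathbf K],\qquad \YY'=[Y^0/\mathbf K_0].
\]
The coarse space of $\YY$ is affine.

A real point of $\YY$ is a $\mathbf K$-torsor over $\R$ with an equivariant map to $Y^0$. The class of the torsor is locally constant on $\YY(\R)$. The trivial class gives $[Y(\R)/K]=\OO\sqcup\OO$, and we keep the first copy.

Now (2) is clear. Statement (1) follows from the computation of stabilizers, since invariant polynomials separate the orbits of a compact group. For (4), approximate an invariant function on $P$ by polynomials and average over $K$. Finally discard the components of $\YY$ that miss $\OO$.
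\end{proof}

Taking $G=1$ and applying Lemma \ref{compactify}, the orbifold $\OO$ stays open and compact in the real locus. We obtain the analogue of Nash's theorem.

\begin{theorem}\label{nash}
Every closed orbifold is a union of connected components of the real locus of a projective real stack.
\end{theorem}

\subsection{The ineffective part}

Let $\YY$ be as in Proposition \ref{splitmodel}. The automorphisms that act trivially on tangent spaces form a finite \'etale group $N$ over $\YY$. In a chart it is the kernel of the action of $\Gamma$ on $U$.

Let $N_0\subset N$ be a finite \'etale subgroup that is normal in the inertia. Dividing all automorphism groups by $N_0$ gives a real stack $\EE$ with coarse space $M$, and $\YY\to\EE$ is a gerbe \cite[Appendix A]{AOV}. Let $E$ be the orbifold obtained from $\OO$ in the same way. If $N_0=N$ then $E=\OO_\eff$.

\begin{lemma}\label{rigid}
The orbifold $E$ is a union of components of $\EE(\R)$, and its points are split. The restriction to $E$ of the gerbe $\YY(\C)\to\EE(\C)$ is $\OO\to E$.
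\end{lemma}

\begin{proof}
Near a point of $\OO$ we have $\widehat\Gamma=\Gamma\times\langle\sigma\rangle$ and $\OO=[U^\sigma/\Gamma]$. A chart for $\EE$ is given by $U$ and $(\Gamma/N_0)\times\langle\sigma\rangle$. By \eqref{local}, $E=[U^\sigma/(\Gamma/N_0)]$ is locally an open part of $\EE(\R)$, with split points.

The map $|E|\to|\EE(\R)|$ is injective by Proposition \ref{splitmodel}(1). Its image is compact, hence closed. Finally, the restriction of $[U/\Gamma]\to[U/(\Gamma/N_0)]$ to $E$ is $[U^\sigma/\Gamma]$.
\end{proof}

\section{Orbifolds without a model}

\subsection{Forced companions}

To show that an orbifold has no model we must allow for every possible group $\Gamma$. As Example \ref{weilexample} shows, it may be larger than the real isotropy group. The next result needs no assumption on $\Gamma$.

\begin{proposition}\label{forced}
Let $x$ be a real point of a real stack with $\Aut(x)=\langle r\rangle\cong\Z/2$. Suppose that the $(-1)$-eigenspace of $r$ on the tangent space has odd dimension $c$. Then $x$ has exactly one companion $x'$. Moreover $\Aut(x')$ contains an involution whose $(-1)$-eigenspace has dimension $c$.
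\end{proposition}

\begin{proof}
Use the notation of \S\ref{locus}, with $x$ given by $\sigma$, so that $\Gamma^\sigma=\langle r\rangle$. Choose a Sylow $2$-subgroup $\widehat S$ of $\widehat\Gamma$ containing $r$ and $\sigma$. Then $S=\widehat S\cap\Gamma$ is a Sylow $2$-subgroup of $\Gamma$, and $\widehat S=S\rtimes\langle\sigma\rangle$.

An involution acting on a group of even order fixes an element other than $1$. So every nontrivial $\sigma$-stable subgroup of $S$ contains $r$. Applied to the center, this shows that $r$ is central in $\widehat S$.

Let $W$ be the $(-1)$-eigenspace of $r$ in the complex tangent space. It is a representation of $S$ of odd dimension $c$. The irreducible representations of $S$ have degrees that are powers of $2$. Hence the total multiplicity in $W$ of the one-dimensional ones is odd.

The antilinear map $\sigma$ permutes the isotypic components and preserves their dimensions. It therefore fixes the component of some character $\chi\colon S\to\C^*$. This means that
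\[
\chi(\sigma g\sigma)=\chi(g)^{-1}\quad(g\in S),\qquad \chi(r)=-1 .
\]
The kernel of $\chi$ is $\sigma$-stable and does not contain $r$, so it is trivial. Thus $S$ is cyclic and $\sigma$ acts on it by inversion.

All elements of $S\sigma$ are then involutions. They fall into two $S$-conjugacy classes, those of $\sigma$ and $h\sigma$, where $h$ generates $S$. Since $\widehat\Gamma=\Gamma\widehat S$, Sylow's theorem shows that every involution in $\Gamma\sigma$ is $\Gamma$-conjugate to one of these two.

A group with a cyclic Sylow $2$-subgroup has a normal $2$-complement. This complement is characteristic in $\Gamma$, and the quotient of $\widehat\Gamma$ by it is $\widehat S$. So $\sigma$ and $h\sigma$ are not conjugate under $\Gamma$.

Hence $x$ has exactly one companion $x'$, given by $h\sigma$. The element $r$ commutes with $h\sigma$, so it lies in $\Aut(x')$. Its eigenvalues on the tangent space are the same at $x$ and at $x'$.
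\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{counter}
Let $\OO$ be a closed effective orbifold of odd dimension $n$ whose isotropy groups have order at most two. If $\OO$ has a model, then its number of isolated singular points is even.

In particular, for odd $n\geq3$ the orbifold $[\RP^n/(\Z/2)]$ defined by the reflection
\[
[x_0:x_1:\dots:x_n]\longmapsto[-x_0:x_1:\dots:x_n]
\]
has no model, projective or not.
\end{theorem}

\begin{proof}
The isolated singular points are those at which an involution acts as $-1$ on the tangent space. By Proposition \ref{forced} with $c=n$, each of them has exactly one companion, and this is again an isolated singular point. So they come in pairs.

The fixed set of the reflection consists of the point $[1:0:\dots:0]$ and the hyperplane $x_0=0$. For $n\geq3$ there is exactly one isolated singular point.
\end{proof}

\section{Gerbes over real stacks}

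\subsection{Weil restriction}

From now on a gerbe over a real stack is understood to have finite \'etale band. Let $\EE$ be a real stack, $\Omega\to\EE$ a finite \'etale covering, and $\HH\to\Omega$ a gerbe. The \emph{Weil restriction} $\Res_{\Omega}\HH$ is the stack over $\EE$ whose sections over $T\to\EE$ are the sections of $\HH$ over $T\times_\EE\Omega$.

\'Etale locally $\Omega$ is a disjoint union of copies of $\EE$, and $\Res_\Omega\HH$ is then a product of gerbes. So it is a gerbe over $\EE$. In particular it is a real stack with the same coarse space.

\begin{lemma}\label{weil}
Let $E$ be a union of components of $\EE(\R)$.
\begin{enumerate}
\item Suppose $y\in\EE(\R)$ lifts to a real point of $\Omega$ that does not lift to $\HH(\R)$. Then $\Res_\Omega\HH$ has no real point over $y$.
\item Suppose $\Omega$ has no real points over $E$. Then the part of $(\Res_\Omega\HH)(\R)$ over $E$ is a gerbe over $E$. Its band at $y$ is the product of the bands of $\HH$ at the closed points of $\Omega_y$.
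\item In (2), suppose also that $\Omega$ has degree two and that $E\to\EE(\C)$ lifts continuously to $s\colon E\to\Omega(\C)$. Then this gerbe is $s^*\HH(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, the groupoid of real points over $y$ is
\[
\prod_{w\in\Omega_y}\HH_w(k(w)),
\]
where $w$ runs through the closed points of the fiber. This gives (1).

If $k(w)\cong\C$, the corresponding factor has a single isomorphism class. Its automorphism group is the band of $\HH$ at $w$. Now a gerbe over a real scheme becomes constant on an \'etale neighborhood of a real point, with the same residue field. So its real locus is locally the product of an open set with the groupoid of real points of the fiber. This gives (2).

In (3), evaluation at $s(y)$ is a morphism of gerbes over $E$, and it is an isomorphism on bands.
\end{proof}

\begin{example}\label{complexify}
Let $\YY\to\EE$ be as in Lemma \ref{rigid}. Take $\Omega=\EE_\C$, and put $\Aa=\Res_\Omega\YY_\C$. Then $\Aa(\R)$ is a gerbe over all of $\EE(\R)$. By Lemmas \ref{rigid} and \ref{weil}(3), its restriction to $E$ is $\OO$. In this way we remove the companions that come from the ineffective part of $\OO$.
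\end{example}

\begin{example}\label{pointless}
The group $H^2(\Spec\R,\mu_2)$ has order two. Its nonzero element is represented by a $\mu_2$-gerbe $\HH_0$ with no real points, and $\HH_0(\C)=B(\Z/2)$. Pull $\HH_0$ back to $\Omega$. Then $\Res_\Omega\HH_0$ has real points exactly over those $y$ at which $\Omega$ has none. Over them its real locus is a gerbe whose band is an elementary abelian $2$-group.
\end{example}

\subsection{Removing the unwanted real points}

The last example turns the problem around. To discard a set of real points, we look for a covering that has real points over that set and nowhere else.

\begin{theorem}\label{main}
Let $\OO$ be a closed orbifold such that $\OO_\eff$ has a finite covering whose isotropy groups have odd order. Then some gerbe over $\OO$, with band an elementary abelian $2$-group, has a projective model.

If the isotropy groups of $\OO_\eff$ itself have odd order, then $\OO\times B(\Z/2)$ has a projective model.
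\end{theorem}

\begin{proof}
Put $E=\OO_\eff$. After making the degree of the covering constant, pass to the bundle of orderings of its fibers. This gives a principal $G$-bundle $E'\to E$, with $G$ finite and all isotropy groups of $E'$ of odd order. In the second case take $G=1$.

Apply Proposition \ref{splitmodel} to the pull-back of $E'$ to $\OO$, and then Lemma \ref{rigid} with $N_0=N$. The group $N$ acts trivially on the fibers of $\YY'$ at the points of $\OO$. By Proposition \ref{splitmodel}(3) it does so everywhere. Hence $\YY'$ descends to a $G$-torsor $\EE'\to\EE$.

For $y\in\EE(\R)$ the fiber $\EE'_y$ has a class in $H^1(\R,G)$, that is, a conjugacy class of elements $c\in G$ with $c^2=1$. This class is locally constant in $y$. Let $E^+\subset\EE(\R)$ be the open and closed part where it is trivial. Then $E\subset E^+$.

We claim that no point $x\in E$ has a companion in $E^+$. Since $x$ is split, a companion is given by $\gamma\sigma$ for an involution $\gamma\in\Aut(x)$. Its class in $H^1(\R,G)$ is the image of $\gamma$ under the homomorphism $\Aut(x)\to G$ defined by $E'$. The kernel of this homomorphism is an isotropy group of $E'$, so it has odd order. Hence the image of $\gamma$ is not $1$, which proves the claim.

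The images of $E$ and of $E^+\setminus E$ in $M(\R)$ are therefore disjoint. The first is compact. The second is closed, because $|\EE(\R)|\to M(\R)$ is proper. As $M$ is affine, Lemma \ref{separate} gives a regular function $f$ on $M$ with
\[
f>0\ \text{ on }E,\qquad f<0\ \text{ on }E^+\setminus E .
\]
Replace $\EE$ by the open substack where $f\neq0$. We now form three kinds of gerbes over it.
\begin{itemize}
\item The gerbe $\Aa$ of Example \ref{complexify}.
\item For each involution $c\in G$, let $\Omega_c$ be the twist of $\EE'$ in which complex conjugation is composed with the action of $c$. It has a real point over $y$ exactly when the class of $\EE'_y$ is that of $c$. Put $\BB_c=\Res_{\Omega_c}\HH_0$.
\item Let $\Omega_f$ be the double covering $t^2=-f$. It has a real point over $y$ exactly when $f(y)<0$. Put $\CC=\Res_{\Omega_f}\HH_0$.
\end{itemize}

Let $\XX^0$ be the fiber product over $\EE$ of $\Aa$, $\CC$ and all the $\BB_c$. By Example \ref{pointless}, its real points lie over those $y\in E^+$ with $f(y)>0$. These are exactly the points of $E$.

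Over $E$ the factor $\Aa$ contributes $\OO$. Each of the other factors contributes a gerbe whose band is an elementary abelian $2$-group. So $\XX^0(\R)$ is a gerbe over $\OO$ of the required kind, and Lemma \ref{compactify} provides a projective model.

If $G=1$ there are no factors $\BB_c$. The section $t=i\sqrt f$ and Lemma \ref{weil}(3) then identify the contribution of $\CC$ with $E\times B(\Z/2)$.
\end{proof}

The theorem applies to the orbifolds of Theorem \ref{counter}, so the gerbe cannot be omitted. A gerbe does not change the orbit space, and we conclude the following.

\begin{cor}
The quotient of a closed manifold by a smooth action of a finite group is homeomorphic to $|\XX(\R)|$ for a projective real stack $\XX$.
\end{cor}

\subsection{Models with no additional gerbe}

If the orbifold already carries a $\Z/2$-gerbe, we can use that one instead of adding another. The quaternion symbol $(-1,t)$, which since Witt \cite{Witt} has been used to separate real components, does the work.

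\begin{theorem}\label{ztwo}
Let $E$ be a closed orbifold whose isotropy groups have odd order. Then every $\Z/2$-gerbe $\OO\to E$ has a projective model.
\end{theorem}

\begin{proof}
Let $\YY$ be given by Proposition \ref{splitmodel}, with $G=1$. At a point of $\OO$ the group $N$ is a central extension of a group of odd order by $\Z/2$. It therefore has a unique subgroup of order two. By Proposition \ref{splitmodel}(3) the same holds on all of $\YY$. Let $N_0\cong\mu_2$ be this subgroup, and let $\YY\to\EE$ be the $\mu_2$-gerbe of Lemma \ref{rigid}.

The points of $E$ are split and have odd isotropy, so they have no companions. By Lemma \ref{separate} there is a regular function $f$ on $M$ that is positive on $E$ and negative on the rest of $\EE(\R)$. Restrict to $f\neq0$, and let $\Omega$ be the covering $t^2=-f$. Let $\HH\to\Omega$ be the $\mu_2$-gerbe with class
\[
[\YY]+(-1)\cup(t)\in H^2(\Omega,\mu_2),
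\]
and put $\XX^0=\Res_\Omega\HH$.

If $f(y)<0$, then $\Omega_y$ consists of two real points, at which $t$ has opposite signs. The class $[\YY]$ takes the same value at both, while $(-1)\cup(t)$ is nonzero at exactly one. So $\HH$ has no real point over one of them. By Lemma \ref{weil}(1), $\XX^0$ has no real point over $y$.

Over $E$ we use the section $t=i\sqrt f$. The class $(-1)\cup(t)$ vanishes on $\Omega_\C$. By Lemma \ref{weil}(3), $\XX^0(\R)$ is the restriction of $\YY(\C)$ to $E$, which is $\OO$. Lemma \ref{compactify} completes the proof.
\end{proof}

\begin{example}
Teichner \cite{Teichner} found closed $6$-manifolds with a class in $H^2(-;\Z/2)$ that is not represented by an algebraic cycle on any algebraic model. The gerbe with that characteristic class nevertheless has a projective model.
\end{example}

The gerbe can also be avoided for boundaries. The argument here is the usual one for manifolds (see \cite{AK}), combined with Example \ref{complexify}.

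\begin{proposition}\label{boundary}
Let $\OO$ be the boundary of a compact orbifold $\mathcal W$ such that the isotropy groups of $\mathcal W_\eff$ have odd order. Then $\OO$ has a projective model. In particular, if $\OO$ is closed and $\OO_\eff$ has odd isotropy, then $\OO\times S^1$ has a projective model.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the double of $\mathcal W$. Choose a smooth function $\varphi$ on $\mathcal D$ with zero set $\OO$ and with $0$ as a regular value. Construct $\YY$, $\EE$ and $\Aa$ for $\mathcal D$, with $G=1$ and $N_0=N$.

The points of $\mathcal D_\eff$ have no companions in $\EE(\R)$. So the images $A$ of $\mathcal D_\eff$ and $B$ of its complement in $M(\R)\subset\R^d$ are disjoint. Let $q$ be as in Lemma \ref{separate}. Let $h_1$ be a regular function on $M$ that is $C^1$-close to $\varphi$ on $\mathcal D$.

For large $k$, the function $h=h_1+q^{2k}$ is still $C^1$-close to $\varphi$ on $\mathcal D$, and it is positive on $B$. Its real zeros in $\Aa$ thus lie in $\mathcal D$. They are cut out transversally and form a suborbifold isotopic to $\OO$. Apply Lemma \ref{compactify} to the substack of $\Aa$ defined by $h=0$ and $dh\neq0$.
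\end{proof}

\begin{rem}\label{open}
Two questions are not decided here. We do not know whether every closed orbifold with isotropy groups of odd order has a model; by the results above it has one after multiplication by $B(\Z/2)$ or by $S^1$. Nor do we know whether the hypothesis on finite coverings can be dropped from Theorem \ref{main}.
\end{rem}

\end{document}
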